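\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bftheta}{\boldsymbol{\theta}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

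\title[Restriction estimates at the critical exponent]{Restriction estimates at the critical exponent for $k$-th powers and paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every degree $k \geq 3$, we prove truncated restriction estimates at the critical exponent, with a constant independent of the scale, for the $k$-th powers and for the $k$-paraboloids of every dimension. This determines the exact range of exponents in the $\eps$-removal estimates of Henriot and Hughes. In degree two the corresponding statement is false. We also prove the untruncated estimate for $k$-paraboloids of dimension $d$ in the range $p > 2 + 2k^2/d$. The proof at the critical exponent combines an inverse theorem for large values with a martingale square function indexed by divisors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\bfP$ be a system of integer polynomials in $d$ variables whose degrees add up to $K$. To a sequence $a : \Z^d \to \C$ supported on $[-N,N]^d$ we attach the trigonometric polynomial
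\[
F_a(z) = \sum_{\bfn \in \Z^d} a(\bfn)\, e\big( \bfP(\bfn) \cdot z \big).
\]
The discrete restriction problem asks for which exponents $p$ one has
\begin{equation}
\label{eq:full}
\int |F_a|^p \dd z \lesssim N^{\frac{dp}{2} - K} \|a\|_2^p .
\end{equation}
Its truncated form, with a parameter $\zeta > 0$, is
\begin{equation}
\label{eq:trunc}
\int_{|F_a| \geq N^{d/2 - \zeta} \|a\|_2} |F_a|^p \dd z \lesssim N^{\frac{dp}{2} - K} \|a\|_2^p .
\end{equation}
The power of $N$ disappears at the critical exponent $p_0 = 2K/d$.

For the squares and the parabola, Bourgain~\cite{B89,B93} proved~\eqref{eq:full} for all $p > p_0$. The same holds for the paraboloid in any dimension, by the work of Bourgain and Demeter~\cite{BD}. In these quadratic cases even~\eqref{eq:trunc} fails at $p = p_0$: when $a$ is constant, the major arcs with denominator up to any fixed power of $N$ produce a factor $\log N$. Wei~\cite{Wei} has recently shown that $\log N$ is the exact loss in~\eqref{eq:full} for the paraboloid of any dimension.

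Henriot and Hughes~\cite{HH} took up two families of degree $k \geq 3$: the $k$-th powers $\bfP = (x^k)$, and the $k$-paraboloids $\bfP = (x_1^k + \dots + x_d^k, x_1, \dots, x_d)$. Put
\begin{equation}
\label{eq:tau}
\tau = \max\Big( 2^{1-k}, \frac{1}{k(k-1)} \Big).
\end{equation}
For $\zeta < d\tau/2$, they proved~\eqref{eq:trunc} in the open range $p > p_0$ for the $k$-th powers and for $k$-paraboloids of dimension $d < \frac{k^2 - 2k}{1 - k\tau}$. For $k$-paraboloids of arbitrary dimension they proved~\eqref{eq:trunc} for $p > p_0 + \frac{2k}{d}$, and~\eqref{eq:full} for $p > 2 + \frac{2k}{d\tau}$.

Later work has concentrated on curves. Lai and Ding~\cite{LD} deduced from the work of Bourgain, Demeter and Guth~\cite{BDG} that~\eqref{eq:full} holds, up to a factor $N^\eps$, for monomial curves of degree $k$ and $p \geq k(k+1)$. Hughes and Wooley~\cite{HW} proved~\eqref{eq:full} for the cubes when $p > 8$ and for the curve $(x^3,x)$ when $p > 10$. For the latter curve, Lai and Wu~\cite{LW} improve the bound on the eighth moment, and the preprint~\cite{L9} treats the ninth moment, as well as the eighth moment at high amplitudes. Hughes and Wooley also conjectured that, for $(x^k)$ and $(x^k,x)$ with $k \geq 3$, there is no loss at all at the critical exponent.

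Our first result proves the truncated form of this conjecture for $k$-th powers.

\begin{theorem}
\label{thm:powers}
Let $k \geq 3$, $\bfP = (x^k)$ and $0 < \zeta < \tau/2$. Then~\eqref{eq:trunc} holds if and only if $p \geq 2k$.
\end{theorem}

For $k$-paraboloids we also reach the critical exponent, and we need no relation between the dimension and the degree.

\begin{theorem}
\label{thm:parab}
Let $k \geq 3$, $d \geq 1$, $\bfP = (x_1^k + \dots + x_d^k, x_1, \dots, x_d)$ and $0 < \zeta < d\tau/2$. Then~\eqref{eq:trunc} holds if and only if $p \geq 2 + \frac{2k}{d}$.
\end{theorem}

The substance of both theorems is the bound
\begin{equation}
\label{eq:critical}
\int_{|F_a| \geq N^{d/2 - \zeta} \|a\|_2} |F_a|^{p_0} \dd z \lesssim \|a\|_2^{p_0},
\end{equation}
from which the supercritical estimates follow at once. We in fact go slightly past $p_0$ along the scaling line: Theorem~\ref{thm:main} gives loss-free $\ell^r \to L^s$ estimates with $r > 2$ and $s < p_0$.

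We also enlarge the range of the untruncated estimate.

\begin{theorem}
\label{thm:full}
Let $k \geq 3$, $d \geq 1$ and $\bfP = (x_1^k + \dots + x_d^k, x_1, \dots, x_d)$. Then~\eqref{eq:full} holds for $p > 2 + \frac{2k^2}{d}$.
\end{theorem}

This improves on~\cite{HH} for all $d$ and $k$; for large $k$ the range there is $p > 2 + 2k^2(k-1)/d$. Our range is the one that~\cite{HH} would give under the conjectural Weyl exponent $\tau = 1/k$. In the lowest dimensions, the results on curves quoted above give more.

We do not prove~\eqref{eq:full} at $p_0$, and we do not enlarge the range of $\zeta$ in~\cite{HH}. For $k$-th powers, removing the truncation from~\eqref{eq:critical} would give the conjectured bound for the $2k$-th moment of a Weyl sum, which is open. For $k$-paraboloids with $k$ odd and $d \geq 2$, the truncation cannot be removed. To see this, let $a$ be the indicator of the points $(n_1,-n_1,n_2,-n_2,\dots)$ in $[-N,N]^d$, with last coordinate zero if $d$ is odd. Then $\|F_a\|_p \gtrsim N^{\lfloor d/2 \rfloor (1/2 - 1/p)} \|a\|_2$, so~\eqref{eq:full} requires $p \geq 2 + 2k/\lceil d/2 \rceil$.

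The difficulty in~\eqref{eq:critical} comes from dilations. The indicator of any box $\{ g\bfn : |\bfn|_\infty \leq M \}$ is essentially extremal, so there is a scaling symmetry at every prime as well as at the real place, and we cannot afford to lose a constant at each of them. We first show that a sequence with little mass on each box obeys a better estimate, up to a factor $(N/M)^\eps$. This uses $k \geq 3$ in an essential way. We then prove a similar estimate for a sequence supported on a union of $W$ boxes, with a loss of only $W^\eps$. A greedy decomposition allows the gain to absorb this loss.

Several ingredients are borrowed. The Tomas--Stein argument with arc mollifiers and divisor moments is Bourgain's~\cite{B89,B93}, as adapted in~\cite{HH}. The greedy extraction of boxes is modelled on the use of refined Strichartz inequalities in~\cite{B98}, and the final summation on~\cite{KT}. Our square function is close to the one in~\cite{B80}, and the partition of the primes used to bound it follows Ionescu and Wainger~\cite{IW}. Boxes are grouped by the ball-growing method of~\cite{AP}. Theorem~\ref{thm:full} uses Wooley's translation argument on minor arcs~\cite{W12}.

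\section{Notation}
\label{sec:notation}

We fix $k \geq 3$ and treat the two families together. For \emph{powers} we put $d = 1$, $m = 0$ and $\bfP(n) = n^k$. For \emph{paraboloids} we put $m = d$ and $\bfP(\bfn) = (n_1^k + \dots + n_d^k, \bfn)$. In both cases $K = k + m$, $p_0 = 2K/d > 2$, and $F_a$ is a function of $z = (\alpha,\bftheta) \in \T \times \T^m$. We write $e(x) = e^{2\pi i x}$, $\|x\|$ for the distance from $x$ to $\Z$, $|E|$ for Haar measure, and $p'$ for the exponent dual to $p$.

We fix $\sigma \in (0,\tau)$, and note that $\tau \leq 1/k$. The letters $c$ and $C$ denote small and large positive constants which depend only on $d,k,\sigma$; unless they carry a subscript, they may change from line to line. A bound containing $\eps$ holds for every $\eps > 0$, with an implied constant that may also depend on $\eps$. The scale $M$ is always an integer. We assume that $M$ and $N$ are large, since the theorems are trivial for bounded $N$.

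For an integer $g \geq 1$, the map $D_g(\alpha,\bftheta) = (g^k \alpha, g\bftheta)$ preserves Haar measure. The \emph{box of step $g$ and size $Y$} is
\[
\Gamma(g,Y) = \{\, g\bfn : \bfn \in \Z^d,\ |\bfn|_\infty \leq Y \,\}.
\]
We tile the torus by $M^K$ \emph{cells}, which are translates of $[0,M^{-k}) \times [0,M^{-1})^m$. An \emph{$M$-comb of step $g$} is the preimage of a cell under $D_g$. The $M$-combs of a given step partition the torus into sets of measure $M^{-K}$. We compare steps through the height
\[
\hgt(g,g') = \frac{\max(g,g')}{\gcd(g,g')},
\]
which satisfies $\hgt(g,g'') \leq \hgt(g,g') \hgt(g',g'')$.

Finally, $\eta : \R \to [0,1]$ is a smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We put
\[
T(\alpha,\theta) = \sum_{n \in \Z} \eta(n/N)\, e(\alpha n^k + \theta n),
\qquad
F(z) = \prod_{i=1}^d T(\alpha,\theta_i),
\]
with the convention that $\theta_1 = 0$ for powers.

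\section{Analytic preliminaries}
\label{sec:prelims}

We measure the large values of a function $G$ on the torus by the norms
\[
\|G\|_{(M)} = M^{K - d/2} \sup_{|E| \leq M^{-K}} \int_E |G| .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:normL2}
\|G\|_{(M)}^2 \leq \sup_{|E| \leq M^{-K}} M^{K-d} \int_E |G|^2 \leq M^{-d} \|G\|_\infty^2 .
\end{equation}
Testing the definition on subsets of a level set gives
\begin{equation}
\label{eq:level}
\big| \{\, |G| > M^{d/2} \|G\|_{(M)} \,\} \big| \leq M^{-K}.
\end{equation}

We need three facts about combs. The first is that combs with very different steps barely meet.

\begin{lemma}
\label{lem:overlap}
If $B,B'$ are $M$-combs of steps $g,g'$, then
\[
|B \cap B'| \leq M^{-K} \big( \hgt(g,g')^{-k} + M^{-k} \big).
\]
\end{lemma}

\begin{proof}
Since $D_{\gcd(g,g')}$ preserves measure, we may assume that $g \geq g'$ are coprime. The set $B$ is invariant under $\alpha \mapsto \alpha + j/g^k$. As $j$ runs modulo $g^k$, the point $g'^k(\alpha + j/g^k)$ runs over $g^k$ equally spaced points of $\T$. A proportion at most $g^{-k} + M^{-k}$ of these lie in a given interval of length $M^{-k}$. Now average over $j$.
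\end{proof}

\begin{lemma}
\label{lem:combsum}
Let $|E| \leq M^{-K}$, let $g_0 \geq 1$ be an integer, and let $X \geq 1$. Let $\calF$ be the family of $M$-combs of step $g_0 g$ with $1 \leq g \leq X$, and put $\delta(B) = M^K |E \cap B|$. If $\delta(B) \leq \rho$ for all $B \in \calF$, then
\[
\sum_{B \in \calF} \delta(B)^2 \lesssim X^\eps \rho^{1/3} + X M^{-3/2}.
\]
\end{lemma}

\begin{proof}
We have $\sum_B \delta(B) \leq X$, which takes care of the combs with $\delta(B) \leq 4M^{-3/2}$. For dyadic $\delta$ with $2M^{-3/2} \leq \delta \leq \min(\rho,1)$, let $\calF_\delta$ consist of the combs with $\delta < \delta(B) \leq 2\delta$. Put
\[
\mu = \sum_{B \in \calF_\delta} 1_B,
\qquad
I = M^K \int_E \mu \geq \delta\, \#\calF_\delta,
\qquad
H = 2\delta^{-2/3}.
\]
Given $g \leq X$, any $g'$ with $\hgt(g,g') \leq H$ has the form $gu/v$ with $v \mid g$ and $u \leq H$. So there are $O(X^\eps H)$ such $g'$, and a point lies in only one comb of each step. Two combs whose steps have height exceeding $H$ meet in measure at most $\frac12 \delta^2 M^{-K}$, by Lemma~\ref{lem:overlap}. Hence
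\[
I^2 \leq M^K \int_E \mu^2 \leq O(X^\eps H)\, I + \tfrac12 \delta^2 (\#\calF_\delta)^2 \leq O(X^\eps H)\, I + \tfrac12 I^2 .
\]
Thus $\calF_\delta$ contributes at most $2\delta I \lesssim X^\eps \delta^{1/3}$, and we sum over $\delta$.
\end{proof}

The third fact is that only a few boxes of frequencies can concentrate on a given comb.

\begin{lemma}
\label{lem:comb}
Let $B$ be an $M$-comb of step $g \leq M^4$, and let $1 \leq L \leq M^{1/2}$. There is a union $\Sigma$ of $O(L^C)$ boxes of size $O(L^C M)$ such that, for every finitely supported sequence $a$,
\[
M^{K-d} \int_B |F_a|^2 \lesssim \|a 1_\Sigma\|_2^2 + L^{-1} \|a\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of integer points in $[-M^k,M^k] \times [-M,M]^m$. The indicator of a cell is majorized by a translated product of Fej\'er kernels whose Fourier coefficients are $O(M^{-K})$ and supported in $\Lambda$. Composing this majorant with $D_g$ and expanding the square, we find that
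\[
\int_B |F_a|^2 \lesssim M^{-K} \sum_{\bfn} |a(\bfn)|^2 \nu(\bfn),
\]
where
\[
\nu(\bfn) = \#\{\, \bfn' \in \Z^d : \bfP(\bfn'/g) - \bfP(\bfn/g) \in \Lambda \,\}.
\]
Put $y = \bfn/g$, and let $v = g/\gcd(g,\bfn)$ be the common denominator of the coordinates of $y$. We claim that $\nu(\bfn) \lesssim M^d$ and that, for a large constant $C_0$,
\begin{equation}
\label{eq:nu}
\nu(\bfn) \geq C_0 M^d/L
\quad\Longrightarrow\quad
v \lesssim L^C \ \text{ and } \ |y|_\infty \lesssim LM .
\end{equation}
The conclusion of~\eqref{eq:nu} places $\bfn$ in $\Gamma(g/v, O(L^C M))$ for one of $O(L^C)$ values of $v$, so the claim implies the lemma.

For paraboloids, $\bfn'/g - y$ is an integer point of $[-M,M]^d$, so $\nu(\bfn) \leq (3M)^d$. Suppose that $\nu(\bfn) \geq C_0 M^d/L$, and fix $i$. By freezing the other coordinates we find at least $2kM/L$ integers $h \in [-M,M]$ for which the numbers $(y_i + h)^k$ differ from one another by integers of size at most $2M^k$. Two of these $h$ are at least $M/L$ apart, so the mean value theorem gives $|y_i| \lesssim LM$. Also $k$ of them, say $h_1,\dots,h_k$, lie in an interval of length $2L$. The divided difference
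\[
\sum_{j=1}^k \frac{(y_i + h_j)^k - (y_i + h_1)^k}{\prod_{l \neq j} (h_j - h_l)} = k y_i + h_1 + \dots + h_k
\]
shows that the denominator of $y_i$ divides $k \prod_{j < l} (h_j - h_l)$. This proves~\eqref{eq:nu}.

For powers, write $n = (g/v) n_1$ with $(n_1,v) = 1$. Any $n'$ counted by $\nu(n)$ has the form $(g/v) n_1'$ with $n_1'^k \equiv n_1^k \bmod v^k$. This confines $n_1'$ to $O(v^\eps)$ classes modulo $v^k$. The inequality $|(n_1'/v)^k - y^k| \leq M^k$ confines $n_1'$ to two intervals of length $O(vM(1 + |y|/M)^{-1})$. Since $v \leq M^4$ and $k \geq 3$, we get
\[
\nu(n) \lesssim M^{1/2} + M v^{-1} (1 + |y|/M)^{-1},
\]
which gives both parts of the claim.
\end{proof}

Our last tool is a square function which separates frequencies according to their greatest common divisor with a fixed integer $g$. It is important that the bounds do not depend on $g$.

\begin{lemma}
\label{lem:square}
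Let $g \geq 1$ be an integer and let $H \geq 2$. There are self-adjoint operators $\Pi_v$, indexed by the divisors $v \leq H$ of $g$, such that $\Pi_v$ fixes $e(\bfP(\bfn) \cdot z)$ whenever $\gcd(g,\bfn) = g/v$, and such that $\calS f = ( \sum_v |\Pi_v f|^2 )^{1/2}$ satisfies
\[
\|\calS f\|_1 \leq H^2 \|f\|_1,
\qquad
\|\calS f\|_r \lesssim_r H^\eps \|f\|_r \quad (1 < r \leq 2).
\]
\end{lemma}

\begin{proof}
Let $\E_h$ denote averaging over cosets of $\ker D_h$. This conditional expectation fixes $e(\bfP(\bfn) \cdot z)$ if $h \mid \bfn$, and annihilates it otherwise.

Let $w$ be the largest number of distinct prime factors of an integer up to $H$. Then $2^w \leq H$ and $w! \leq H$, so $A^w \lesssim_A H^\eps$ for every fixed $A$. Colour the primes dividing $g$ independently at random with $w$ colours. The prime factors of a given $v$ receive distinct colours with probability at least $w!/w^w \geq e^{-w}$. Choosing colourings greedily, we split the indices $v$ into $O(e^w \log H)$ classes, each equipped with a colouring that has this property for all its members. It is enough to treat one class.

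Let $g_i$ and $v_i$ be the parts of $g$ and $v$ composed of primes of colour $i$. List the prime factors of $g_i$ with multiplicity, and let $u_{i,j}$ be the product of the first $j$ of them. For $j = 0,1,\dots$, the operators $\E_{g_i/u_{i,j}}$ belong to an increasing filtration. Let $\Delta_{i,j}$ be the martingale difference operators, starting with $\Delta_{i,0} = \E_{g_i}$. If $\gcd(g,\bfn) = g/v$, then $e(\bfP(\bfn) \cdot z)$ is fixed by $\Delta_{i,j_i(v)}$, where $j_i(v)$ is the least $j$ with $v_i \mid u_{i,j}$. We set
\[
\Pi_v = \Delta_{1,j_1(v)} \cdots \Delta_{w,j_w(v)} .
\]
The factors commute, and $\Pi_v$ has norm at most $2^w \leq H$ on $L^1$. This gives the first bound.

Within our class each $v_i$ is $1$ or a prime power, so it is determined by $j_i(v)$. Distinct $v$ therefore give distinct tuples $(j_1(v),\dots,j_w(v))$. Burkholder's inequality~\cite{Bu} states that $\| (\sum_j |\Delta_{i,j} f|^2)^{1/2} \|_r \leq A_r \|f\|_r$ for $1 < r < \infty$ and for $f$ with values in a Hilbert space, with $A_r$ depending only on $r$. Applying it once for each colour, we bound the square function of the class by $A_r^w \|f\|_r$ in $L^r$.
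\end{proof}

\section{Arc mollifiers and kernel bounds}
\label{sec:arcs}

For $0 < Q \leq N$ we define the major arcs
\[
\frakM(Q) = \{\, \alpha \in \T : \|q\alpha\| \leq Q N^{-k} \text{ for some integer } 1 \leq q \leq Q \,\}.
\]
They have measure $O(Q^2 N^{-k})$, and they are empty if $Q < 1$. Any $\alpha \in \frakM(N)$ can be written as $u/q + \beta$ with $(u,q) = 1$, $q \leq N$ and $|\beta| \leq 1/(qN^{k-1})$. We then put
\begin{equation}
\label{eq:height}
U = (1 + N^k |\beta|)^{1/k}, \qquad h = qU^k .
\end{equation}
If $\alpha \notin \frakM(Q)$, then $h > Q$. Proposition~\ref{prop:major} therefore gives, for $1 \leq Q \leq N$,
\begin{equation}
\label{eq:majorcrude}
\sup_\theta |T(\alpha,\theta)| \lesssim N Q^{\eps - 1/k}
\qquad (\alpha \in \frakM(N) \smallsetminus \frakM(Q/2)).
\end{equation}

For $1 \leq Q \leq N$ we use the mollifier
\[
\Psi_Q(\alpha) = \sum_{q \leq Q} \ \sum_{u \in \Z,\ (u,q) = 1} \eta\big( N^k (q\alpha - u)/Q \big).
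\]
Its terms have disjoint supports, so $0 \leq \Psi_Q \leq 1$, and $\Psi_Q = 1$ on $\frakM(Q)$. We write $\Psi_Q^0 = \Psi_Q - \int \Psi_Q$.

\begin{proposition}
\label{prop:mollifier}
We have $\int \Psi_Q \lesssim Q^2 N^{-k}$. For every integer $t \geq 2$,
\[
\big\| \wh{\Psi_Q^0} \big\|_{\ell^t} \lesssim_t Q^{1+\eps} N^{-k + k/t}.
\]
\end{proposition}

\begin{proof}
In terms of Ramanujan sums,
\[
\wh{\Psi_Q}(j) = \sum_{q \leq Q} c_q(j)\, \frac{Q}{qN^k}\, \wh{\eta}\Big( \frac{jQ}{qN^k} \Big).
\]
The case $j = 0$ gives the first bound. Let $\operatorname{div}(j,Q)$ be the number of divisors of $j$ in $[1,Q]$. Since $|c_q(j)| \leq (q,j)$,
\[
|\wh{\Psi_Q}(j)| \lesssim Q^{1+\eps} N^{-k} \operatorname{div}(j,Q)\, (1 + |j|/N^k)^{-2}.
\]
The second bound follows, because for every $Y \geq 1$,
\[
\sum_{0 < |j| \leq Y} \operatorname{div}(j,Q)^t \leq \sum_{q_1,\dots,q_t \leq Q} \frac{2Y}{\operatorname{lcm}(q_1,\dots,q_t)} \lesssim_t Y Q^\eps . \qedhere
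\]
\end{proof}

We call a ratio $R$ \emph{admissible at scale $M$} if $1 \leq R \leq (RM)^\sigma$. This holds when $1 \leq R \leq M^\sigma$, and it implies that $R \leq M^{1/2}$. The next proposition locates the large values of the kernel outside the smallest arcs.

\begin{proposition}
\label{prop:kernel}
Let $N = RM$ with $R$ admissible, and let $1 \leq L \leq M^c$. For a suitable $C$, let $\calR$ be the set of $z$ for which some integer $1 \leq g \leq L^C R$ satisfies
\[
\|g^k \alpha\| \leq L^C M^{-k}, \qquad \|g\theta_i\| \leq L^C M^{-1} \quad (1 \leq i \leq m).
\]
Then, whenever $\alpha \notin \frakM(R^k/L)$,
\[
|F(z)| \lesssim R^\eps M^d \big( L^{-1} + L^d 1_{\calR}(z) \big).
\]
\end{proposition}

\begin{proof}
Since $M \geq N^{1-\sigma}$, we have $N^{1 - 1/k + \eps} \leq N^{1 - \tau + \eps} \leq M L^{-d}$ for small $c$ and $\eps$. If $\alpha \notin \frakM(N)$, the bound therefore follows from Proposition~\ref{prop:minor}.

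Otherwise we apply Proposition~\ref{prop:major} to each factor $T(\alpha,\theta_i)$, obtaining $b_i$, $g_i$ and $\Delta_i$. If $h > (L^2 R)^k$, every factor is $O(R^\eps M/L)$, which suffices. So assume that $R^k/L < h \leq (L^2 R)^k$. Then
\[
|T(\alpha,\theta_i)| \lesssim R^\eps L M \Delta_i^{-1/k^2} + M L^{-d}.
\]
Hence $|F(z)| \lesssim R^\eps L^d M^d$. If some $\Delta_i \geq L^{(d+1)k^2}$, we even have $|F(z)| \lesssim R^\eps L^{-1} M^d$.

It remains to show that $z \in \calR$ when $\Delta_i \leq L^C$ for all $i$. Put $q_i = q/g_i^k \leq L^C$. Let $g_*$ be the largest integer with $g_*^k \mid q$, so that $g_i \mid g_*$, and set $g = g_* q_1 \cdots q_d$. Then $q \mid g^k$, and $q \mid g b_i$ because $g_i^{k-1} \mid b_i$. Moreover $gU \leq L^C h^{1/k} \leq L^C R$. It follows that
\[
\|g^k \alpha\| \leq g^k |\beta| \leq (gU/N)^k \leq L^C M^{-k},
\qquad
\|g\theta_i\| \leq \Delta_i\, gU/N \leq L^C M^{-1}. \qedhere
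\]
\end{proof}

\section{Restriction estimates with an $\eps$-loss}
\label{sec:lossy}

In this section we allow a loss $R^\eps$, where $R$ is the ratio between the size of the frequency box and the scale $M$. We begin by showing that there is a gain on sets which are sparse in every comb.

\begin{proposition}
\label{prop:combfree}
There is a constant $C_1$ with the following property. Let $R$ be admissible at scale $M$, let $1 \leq L \leq M^c$, and let $a$ be supported in $\Gamma(g_0,RM)$. Suppose that $|E| \leq M^{-K}$, and that $|E \cap B| \leq L^{-C_1} M^{-K}$ for every $M$-comb $B$ of step at most $g_0 M$. Then
\[
M^{K-d} \int_E |F_a|^2 \lesssim R^\eps L^{-1/2} \|a\|_2^2 .
\]
\end{proposition}

\begin{proof}
Put $N = RM$ and $Q = R^k/L \leq N$. Let $f$ be supported on $E$ with $\|f\|_2 = 1$, so that $\|f\|_1^2 \leq M^{-K}$. For a kernel $G$, write $[G,f] = \langle (G \circ D_{g_0}) * f, f \rangle$. By the Cauchy--Schwarz inequality, $|\langle F_a, f \rangle|^2 \leq \|a\|_2^2\, [F,f]$. Our goal is thus
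\[
[F,f] \lesssim R^\eps L^{-1/2} M^{d-K}.
\]
For any integer $t \geq 2$, H\"older's inequality on the Fourier side gives
\begin{equation}
\label{eq:holder}
|[G,f]| \leq \|\wh{G}\|_{\ell^t} \|\wh{f}\|_2^{2/t'} \|\wh{f}\|_\infty^{2/t} \leq M^{-K/t} \|\wh{G}\|_{\ell^t},
\end{equation}
and the same bound holds with $|f|$ in place of $f$.

Let $F^\flat = |F| \cdot 1_{\alpha \notin \frakM(Q)}$. We first show that
\begin{equation}
\label{eq:lowarcs}
[F,f] \lesssim R^\eps L^{-1/2} M^{d-K} + [F^\flat,|f|].
\end{equation}
This is trivial if $Q < 1$, so let $Q \geq 1$. For paraboloids, we write
\[
F = \Big( \int \Psi_Q \Big) F + \Psi_Q^0 F + (1 - \Psi_Q) F .
\]
The first term contributes at most $\frac12 [F,f]$, which we move to the left-hand side. The third term is bounded pointwise by $F^\flat$. The Fourier coefficient of the second term at $(j,\bfn)$ is $\wh{\Psi_Q^0}(j - \sum_i n_i^k) \prod_i \eta(n_i/N)$. By~\eqref{eq:holder} and Proposition~\ref{prop:mollifier}, this term contributes
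\[
\lesssim Q^{1+\eps} N^{-k} R^{K/t} \lesssim R^{\eps + K/t} L^{-1} M^{-k}.
\]
Taking $t$ large, we get~\eqref{eq:lowarcs}.

For powers, \eqref{eq:majorcrude} gives
\[
|F| 1_{\frakM(Q)} \lesssim \sum_{Q'} N Q'^{\,\eps - 1/k} \Psi_{Q'},
\]
where $Q'$ runs over the numbers $2^{-i} Q \geq 1$ with $i \geq 0$. The mean of the right-hand side is $O(N Q^2 N^{-k}) = O(1)$, which contributes $O(M^{-k})$ to the form evaluated at $|f|$. By~\eqref{eq:holder} and Proposition~\ref{prop:mollifier}, the rest contributes
\[
\lesssim N^{1-k} Q^{1 - 1/k + \eps} R^{k/t} \lesssim R^{\eps + k/t} L^{-1/2} M^{1-k}.
\]
This proves~\eqref{eq:lowarcs} for powers as well.

Next, Proposition~\ref{prop:kernel} and the Cauchy--Schwarz inequality give
\[
[F^\flat,|f|] \lesssim R^\eps M^d \big( L^{-1} M^{-K} + L^d I^{1/2} \big),
\qquad
I = \int_E \int_E 1_{\calR}\big( D_{g_0}(z - z') \big) \dd z \dd z' .
\]
Suppose that $D_{g_0}(z - z') \in \calR$. Then for some $g \leq X = L^C R$, the cell containing $D_{g_0 g} z'$ is one of $O(L^C)$ neighbours of the cell containing $D_{g_0 g} z$. Hence $I \lesssim L^C \sum_{B \in \calF} |E \cap B|^2$, with $\calF$ as in Lemma~\ref{lem:combsum}. We have $X \leq L^C M^{1/2} \leq M$, so that lemma yields
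\[
I \lesssim R^\eps L^C M^{-2K} \big( L^{-C_1/3} + M^{-1} \big).
\]
Here $C$ does not depend on $C_1$. For $C_1$ large and $c$ small, we conclude that $[F^\flat,|f|] \lesssim R^\eps L^{-1} M^{d-K}$.
\end{proof}

When $L = 1$, the hypothesis on combs is automatic. So if $a$ is supported in a box of size $RM$ and of any step, with $R$ admissible, then
\begin{equation}
\label{eq:basic}
M^{K-d} \int_E |F_a|^2 \lesssim R^\eps \|a\|_2^2
\qquad (|E| \leq M^{-K}).
\end{equation}

We now move the gain to the frequency side. For $W \geq 1$, we say that $a$ is \emph{$W$-diffuse at scale $M$} if $\|a\|_2 \leq 1$ and $\|a 1_\Gamma\|_2^2 \leq 1/W$ for every box $\Gamma$ of size $WM$. This property is preserved on decreasing $W$, and on restricting $a$ to a subset of $\Z^d$.

\begin{proposition}
\label{prop:diffuse}
There is a constant $\gamma \in (0,1]$ with the following property. Let $R$ be admissible at scale $M$, and let $a$ be $W$-diffuse at scale $M$, where $1 \leq W \leq M$. Suppose that $a = \sum_v a_v$, where the $a_v$ have disjoint supports, each contained in a box of size $RM$ and step at most $M^2$. Then
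\[
M^{K-d} \int_E \sum_v |F_{a_v}|^2 \lesssim R^\eps W^{-2\gamma}
\qquad (|E| \leq M^{-K}).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:basic} we may assume that $W$ is large. Put $L = W^{4\gamma}$, with $\gamma$ small. As long as some $M$-comb of step at most $M^4$ meets what is left of $E$ in measure greater than $L^{-C_1} M^{-K}$, remove that comb. At most $L^{C_1}$ combs are removed. Proposition~\ref{prop:combfree} applies to each $a_v$ on the remaining set, which therefore contributes $O(R^\eps L^{-1/2})$.

On a removed comb, we apply Lemma~\ref{lem:comb} to each $a_v$ with the parameter $L_1 = L^{C_1 + 1}$, and sum over $v$. The result is $O(\|a 1_\Sigma\|_2^2 + L_1^{-1})$. If $\gamma$ is small, the boxes forming $\Sigma$ have size at most $WM$, and $\|a 1_\Sigma\|_2^2 \lesssim L_1^C/W \leq L_1^{-1}$. The removed combs thus contribute $O(L^{-1})$ in total.
\end{proof}

\section{Restriction estimates at the critical exponent}
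\label{sec:critical}

The following statement contains our main results. It applies both to powers and to paraboloids.

\begin{theorem}
\label{thm:main}
Let $0 < \sigma < \tau$. There is $r_0 > 2$ with the following property. Let $2 \leq r \leq r_0$, and define $s$ by $K/s = d/r'$. Then, for every sequence $a$ supported on $[-N,N]^d$ and every set $E$ with $|E| \leq N^{-K(1-\sigma)}$,
\[
\|F_a\|_{L^s(E)} \lesssim \|a\|_r .
\]
In particular, $\|F_a\|_{L^{p_0}(E)} \lesssim \|a\|_2$.
\end{theorem}

We deduce the theorems of the introduction before turning to the proof.

\begin{proof}[Proof of Theorems~\ref{thm:powers} and~\ref{thm:parab}]
Let $\|a\|_2 = 1$, and choose $\sigma \in (2\zeta/d, \tau)$. Suppose that $\{ |F_a| \geq N^{d/2 - \zeta} \}$ has a subset of measure $N^{-K(1-\sigma)}$. Theorem~\ref{thm:main} then gives $N^{K(\sigma - 2\zeta/d)} \lesssim 1$, which is false for large $N$. So Theorem~\ref{thm:main} applies to the whole level set, and~\eqref{eq:critical} follows. The case $p > p_0$ follows from $\|F_a\|_\infty \lesssim N^{d/2}$.

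For the converse, let $a$ be the indicator of $\{1,\dots,M\}^d$ with $M = \lceil N^{1 - \zeta/d} \rceil$. Then $|F_a| \gtrsim M^{d/2} \|a\|_2$ on a neighbourhood of the origin of measure $\gtrsim M^{-K}$, and this neighbourhood lies in the level set. The left-hand side of~\eqref{eq:trunc} is therefore $\gtrsim M^{dp/2 - K} \|a\|_2^p$. When $p < p_0$, this exceeds the right-hand side by a power of $N$.
\end{proof}

\subsection{Boxes with nearby steps}

Boxes whose steps are pairwise close in height need not lie in a common box of comparable size. An example is given by the steps $g/\ell$, where $\ell$ runs over many primes dividing $g$. The square function deals with this.

\begin{proposition}
\label{prop:cluster}
Let $2 \leq H \leq M^c$, and let $g \leq M^2$ be a positive integer. Let $a$ be supported on a union of boxes $\Gamma(g_i,HM)$ with $\hgt(g,g_i) \leq H$.
\begin{enumerate}
\item[(i)] For $|E| \leq M^{-K}$, we have $\int_E |F_a| \lesssim H^\eps |E|^{1/p_0'} \|a\|_2$.
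\item[(ii)] If $a$ is $W$-diffuse at scale $M$ and $W \leq H$, then $\|F_a\|_{(M)} \lesssim H^\eps W^{-\gamma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\kappa = \|a\|_2$ in case~(i), and $\kappa = W^{-\gamma}$ in case~(ii). We prove that $\|F_a\|_{(M)} \lesssim H^\eps \kappa$. This is enough for~(i) too, since its hypotheses persist when $M$ is increased to $\lfloor |E|^{-1/K} \rfloor$.

Let $a_v$ be the restriction of $a$ to the points with $\gcd(g,\bfn) = g/v$. It vanishes unless $v \leq H$, and it is supported in $\Gamma(g/v, H^3 M)$. Put $S = (\sum_v |F_{a_v}|^2)^{1/2}$. By~\eqref{eq:basic} in case~(i), and by Proposition~\ref{prop:diffuse} in case~(ii),
\begin{equation}
\label{eq:SL2}
\|S\|_{L^2(\Omega)} \lesssim H^\eps \kappa M^{(d-K)/2}
\qquad (|\Omega| \leq M^{-K}).
\end{equation}
By~\eqref{eq:normL2} and~\eqref{eq:level}, we have $S \lesssim H^\eps \kappa M^{d/2}$ outside a set $\Omega_0$ of measure at most $M^{-K}$.

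We also apply~\eqref{eq:basic} at the scale $M_1 = \lceil M H^{-8} \rceil$, where the ratio $H^3 M/M_1 \leq H^{11}$ is admissible. This gives $\|S\|_{(M_1)} \lesssim H \|a\|_2$. Hence $S \lesssim H^{-3} M^{d/2} \|a\|_2$ outside a set $\Omega_1$ of measure at most $H^{8K} M^{-K}$.

Let $|E| \leq M^{-K}$, and choose $f$ with $|f| = 1_E$ and $\int_E |F_a| = \langle F_a, f \rangle$. By Lemma~\ref{lem:square},
\[
\int_E |F_a| = \sum_v \langle F_{a_v}, \Pi_v f \rangle \leq \int S \cdot \calS f .
\]
We split the last integral into three parts. By~\eqref{eq:SL2} and the $L^2$ bound for $\calS$, the set $\Omega_0$ contributes $O(H^\eps \kappa M^{d/2 - K})$. For $1 < r \leq 2$, the set $\Omega_1 \smallsetminus \Omega_0$ contributes
\[
\lesssim H^\eps \kappa M^{d/2} |\Omega_1|^{1/r'} \|\calS f\|_r \lesssim_r H^{\eps + 8K/r'} \kappa M^{d/2 - K},
\]
which is acceptable when $r$ is close to $1$. By the $L^1$ bound for $\calS$, the rest of the torus contributes $O(H^{-1} \|a\|_2 M^{d/2 - K})$. Finally, $H^{-1} \|a\|_2 \leq \kappa$ in both cases.
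\end{proof}

\subsection{Arbitrary unions of boxes}

\begin{proposition}
\label{prop:union}
There are constants $c_1, \gamma_1 \in (0,\frac12]$ with the following property. Let $1 \leq W \leq M^{c_1}$, and let $a$ be $W$-diffuse at scale $M$. Suppose that $a$ is supported on a union of at most $2W$ boxes of size $2WM$ and step at most $M^2$. Then $\|F_a\|_{(M)} \lesssim W^{-\gamma_1}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:basic} and the triangle inequality, we may assume that $W$ is large. Write $a = \sum_i a_i$, where the $a_i$ have disjoint supports and $a_i$ is supported in $\Gamma(g_i,2WM)$. Put $\lambda = W^{-2} M^{d/2}$ and $\Omega_i = \{ |F_{a_i}| > 2\lambda \}$.

We first show that $\Omega_i$ is covered by $W^C$ of the $M$-combs of step $g_i$. We have $F_{a_i} = F_b \circ D_{g_i}$, where $b$ is supported in $\Gamma(1,2WM)$ and $\|b\|_2 \leq 1$. At the scale $M_1 = \lceil M W^{-8} \rceil$, estimate~\eqref{eq:basic} gives $\|F_b\|_{(M_1)} \lesssim W$. By~\eqref{eq:level},
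\[
|\{ |F_b| > \lambda \}| \leq W^{8K} M^{-K}.
\]
We also have the trivial bounds $|\partial_\alpha F_b| \leq W^C \lambda M^k$ and $|\nabla_{\bftheta} F_b| \leq W^C \lambda M$. So if $|F_b|$ exceeds $2\lambda$ somewhere in a cell, it exceeds $\lambda$ on a proportion at least $W^{-C}$ of that cell. There are thus at most $W^C$ such cells, as claimed.

Let $H_0 = W^{C_2}$, and let $Z$ be the union of the sets $\Omega_i \cap \Omega_j$ with $\hgt(g_i,g_j) > H_0$. Lemma~\ref{lem:overlap} and the bound $\|F_a\|_\infty \leq W^C M^{d/2}$ give
\begin{equation}
\label{eq:Z}
\int_Z |F_a| \leq W^C M^{d/2 - K} (H_0^{-k} + M^{-k}) \leq W^{-1} M^{d/2 - K},
\end{equation}
provided that $C_2$ is large and $c_1$ is small.

Next we group the indices into overlapping clusters. Give $i$ the weight $\mu(i) = \|a_i\|_2^2 + 1/W$, so that the total weight is at most $3$. Let $t$ be a large integer. Starting with the set $I$ of all indices, repeat the following step until $I$ is empty. Pick $i \in I$, and put
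\[
I_l = \{\, j \in I : \hgt(g_i,g_j) \leq H_0^{\,l} \,\}.
\]
Since $\mu(I_0) \geq 1/W$, some $0 \leq l < t$ satisfies $\mu(I_{l+1}) \leq (3W)^{1/t} \mu(I_l)$. Record the cluster $\calC = I_{l+1}$, and delete $I_l$ from $I$.

The deleted sets are disjoint, so $\sum_{\calC} \mu(\calC) \lesssim W^{1/t}$. Moreover, any set of indices whose steps have pairwise height at most $H_0$ lies in a cluster, namely the one recorded when the first of its members is deleted. For $z \notin Z$, this applies to $\{ i : z \in \Omega_i \}$. Put $a_{\calC} = \sum_{i \in \calC} a_i$. Given $|E| \leq M^{-K}$, we can then partition $E \smallsetminus Z$ into sets $E_{\calC}$ such that
\[
|F_a| \leq |F_{a_{\calC}}| + 4W\lambda \quad \text{on } E_{\calC}.
\]

We apply both parts of Proposition~\ref{prop:cluster} to $a_{\calC}$, with $H = H_0^{\,t}$. This is allowed if $c_1$ is small in terms of $t$. Writing $x_{\calC} = M^K |E_{\calC}|$, we get
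\[
M^{K - d/2} \int_{E_{\calC}} |F_{a_{\calC}}| \lesssim W^\eps \min\big( W^{-\gamma},\ x_{\calC}^{1/p_0'} \mu(\calC)^{1/2} \big).
\]
Define $\vartheta$ by $1/\vartheta = 1/p_0' + 1/2$. Then $\vartheta < 1$, because $p_0 > 2$. We bound the minimum by the geometric mean with weights $1 - \vartheta$ and $\vartheta$, and sum by H\"older's inequality, using $\sum_{\calC} x_{\calC} \leq 1$. Together with~\eqref{eq:Z}, this gives
\[
\|F_a\|_{(M)} \lesssim W^{-1} + W^{\eps + 1/t - \gamma(1 - \vartheta)}.
\]
It remains to fix $t$ large and $\eps$ small.
\end{proof}

\subsection{Removing the loss}

\begin{proposition}
\label{prop:lossless}
There is $\gamma_2 > 0$ with the following property. Let $N^{1-\sigma} \leq M \leq N$ and $1 \leq W \leq M$. If $a$ is supported on $[-N,N]^d$ and is $W$-diffuse at scale $M$, then $\|F_a\|_{(M)} \lesssim W^{-\gamma_2}$.
\end{proposition}

\begin{proof}
Put $W_j = 2^j W^{c_1}$, and let $J$ be the least index with $W_J > M^{c_1}$. We construct successive restrictions $a_0 = a, a_1, \dots, a_J$ such that $a_j$ is $W_j$-diffuse. Given $a_j$, look for a box of size $W_{j+1} M$ on which the current sequence has squared norm greater than $1/W_{j+1}$, and set the sequence to zero there. This can be done at most $2W_j$ times, and what is left is $a_{j+1}$. A box of step greater than $N$ meets $[-N,N]^d$ only at the origin, so we need only use steps at most $N \leq M^2$.

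Proposition~\ref{prop:union} applies to $a_j - a_{j+1}$ for each $j < J$. Proposition~\ref{prop:diffuse} applies to $a_J$, with a single box of step $1$ and with $R = N/M$. Therefore
\[
\|F_a\|_{(M)} \lesssim \sum_{j < J} W_j^{-\gamma_1} + N^\eps M^{-c_1 \gamma}
\lesssim W^{-c_1 \gamma_1} + M^{-c_1 \gamma/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rank the points of $\Z^d$ so that the values $a^*(1) \geq a^*(2) \geq \cdots$ of $|a|$ decrease. For dyadic $A \geq 1$, let $a_A$ be the restriction of $a$ to the points of rank in $[A^d,(2A)^d)$, and put $\kappa_A = (2A)^{d/2} a^*(A^d)$. We only keep those $A$ with $\kappa_A \neq 0$, so $A \leq 3N$. We claim that, for some $\gamma_3 > 0$ and all $M \geq N^{1-\sigma}$,
\begin{equation}
\label{eq:atom}
\|F_{a_A}\|_{(M)} \lesssim \kappa_A \min\Big( \frac{M}{A}, \frac{A}{M} \Big)^{\gamma_3}.
\end{equation}
If $M > A/3$, this follows from~\eqref{eq:normL2} and $\|a_A\|_1 \leq (2A)^{d/2} \kappa_A$. If $M \leq A/3$, put $W = (A/3M)^{1/2}$, so that $1 \leq W \leq M$. The sequence $a_A/\kappa_A$ has $\ell^2$ norm at most $1$, and its squared norm on a box of size $WM$ is at most $(3WM/2A)^d \leq 1/W$. It is thus $W$-diffuse, and~\eqref{eq:atom} follows from Proposition~\ref{prop:lossless}.

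Put $\xi = \frac{d}{2} - \frac{K}{s} = \frac{d}{r} - \frac{d}{2}$. Choose $r_0 > 2$ so that $|\xi| \leq \gamma_3/2$ and $r \leq s$ for $2 \leq r \leq r_0$. By~\eqref{eq:level}, the decreasing rearrangement of $|F_a|$ is at most $M^{d/2} \|F_a\|_{(M)}$ on the interval $(M^{-K},(M/2)^{-K}]$. For dyadic $M \geq N^{1-\sigma}$, these intervals cover $(0,|E|]$. Summing over such $M$, we obtain
\[
\int_E |F_a|^s \lesssim \sum_M \big( M^\xi \|F_a\|_{(M)} \big)^s
\lesssim \sum_M \bigg( \sum_A A^\xi \kappa_A \min\Big( \frac{M}{A}, \frac{A}{M} \Big)^{\gamma_3/2} \bigg)^s .
\]
By Young's inequality and $r \leq s$, this is
\[
\lesssim \sum_A (A^\xi \kappa_A)^s \lesssim \Big( \sum_A A^d\, a^*(A^d)^r \Big)^{s/r} \lesssim \|a\|_r^s . \qedhere
\]
\end{proof}

\section{Untruncated estimates for $k$-paraboloids}
\label{sec:full}

To prove Theorem~\ref{thm:full}, we replace the pointwise minor arc bound by a mean value of $T^*(\alpha) = \sup_\theta |T(\alpha,\theta)|$.

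\begin{proposition}
\label{prop:maximal}
We have $\int_{\T} T^*(\alpha)^{k^2} \dd\alpha \lesssim N^{k^2 - k + \eps}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:majorcrude}, the set $\frakM(Q) \smallsetminus \frakM(Q/2)$ contributes $O(N^{k^2 - k + \eps} Q^{2-k})$. Summing dyadically takes care of $\frakM(N)$.

On the minor arcs we follow~\cite{W12}. Put $s = k(k+1)$ and
\[
V(\xi_1,\dots,\xi_k) = \sum_{|n| \leq 3N} e(\xi_1 n + \dots + \xi_k n^k).
\]
Vinogradov's mean value theorem~\cite{W16,BDG} states that $\int_{\T^k} |V|^s \lesssim N^{s/2 + \eps}$. Fix $\alpha \notin \frakM(N)$. For an integer $0 \leq y \leq N/k$, let $\Xi_y$ be the set of $(\xi_2,\dots,\xi_{k-1}) \in \T^{k-2}$ with
\[
\Big\| \xi_j - \binom{k}{j} \alpha y^{k-j} \Big\| \leq \tfrac12 N^{-j}
\qquad (2 \leq j \leq k-1).
\]
Take a point of $\Xi_y$, and shift the variable of summation in $T$ by $y$. This gives
\[
|T(\alpha,\theta)| = \Big| \sum_n w(n/N)\, e(\theta' n + \xi_2 n^2 + \dots + \xi_{k-1} n^{k-1} + \alpha n^k) \Big|
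\]
for some $\theta'$, where $w$ is supported in $[-3,3]$ and has bounded $C^2$ norm. The sum is the convolution in $\xi_1$ of $V$ with $\sum_n w(n/N) e(n\xi_1)$, and this kernel is $O(N(1 + N\|\xi_1\|)^{-2})$. By H\"older's inequality,
\[
T^*(\alpha)^s \lesssim N \int_{\T} |V(\xi_1,\dots,\xi_{k-1},\alpha)|^s \dd\xi_1 .
\]
The sets $\Xi_y$ are disjoint, because $\|k(y - y')\alpha\| > N^{1-k}$ for $y \neq y'$. Their union has measure $\gtrsim N^{2 - k(k-1)/2}$. Averaging over this union and then integrating in $\alpha$, we obtain
\[
\int_{\T \smallsetminus \frakM(N)} (T^*)^s \lesssim N^{k(k-1)/2 - 1} \int_{\T^k} |V|^s \lesssim N^{k^2 - 1 + \eps}.
\]
H\"older's inequality completes the proof, since $(k^2 - 1) k^2/s = k^2 - k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $p_1 = 2 + 2k^2/d$ and $\|a\|_2 = 1$. For fixed $\alpha$, convolution with $F(\alpha,\cdot)$ on $\T^d$ has norm at most $1$ on $L^2$, and at most $T^*(\alpha)^d$ from $L^1$ to $L^\infty$. By interpolation, its norm from $L^{p_1'}$ to $L^{p_1}$ is at most $T^*(\alpha)^{2k^2/p_1}$. Minkowski's inequality and Young's inequality in $\alpha$ now give
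\[
\|F * f\|_{p_1} \leq \Big( \int_{\T} (T^*)^{k^2} \Big)^{2/p_1} \|f\|_{p_1'} .
\]
Since $|\langle F_a, f \rangle|^2 \leq \langle F * f, f \rangle$, duality and Proposition~\ref{prop:maximal} yield
\[
\int |F_a|^{p_1} \lesssim N^{k^2 - k + \eps} = N^{dp_1/2 - K + \eps}.
\]
Let $p > p_1$ and $\zeta = d\tau/4$. The set where $|F_a| < N^{d/2 - \zeta}$ then contributes $O(N^{dp/2 - K + \eps - \zeta(p - p_1)})$ to $\int |F_a|^p$, which is acceptable. Its complement is handled by Theorem~\ref{thm:parab}.
\end{proof}

\appendix

\section{Bounds on Weyl sums}
\label{sec:weyl}

If $\alpha \notin \frakM(N)$, Dirichlet's theorem provides coprime $u,q$ with $N < q \leq N^{k-1}$ and $|\alpha - u/q| \leq q^{-2}$. Weyl's inequality~\cite[Lemma~2.4]{Vaughan}, and Vinogradov's method~\cite[Theorem~5.2]{Vaughan} combined with~\cite{BDG}, then give the following standard bound; see~\cite[Appendix~A]{HH}.

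\begin{proposition}
\label{prop:minor}
If $\alpha \notin \frakM(N)$, then $\sup_\theta |T(\alpha,\theta)| \lesssim N^{1 - \tau + \eps}$.
\end{proposition}

The value~\eqref{eq:tau} is used only here. Our theorems hold with any $\tau \in (0,1/k]$ for which Proposition~\ref{prop:minor} is true.

On the major arcs we refine~\cite[Proposition~A.2]{HH}, by recording when the bound there is close to being attained.

\begin{proposition}
\label{prop:major}
Let $\alpha = u/q + \beta$ with $(u,q) = 1$, $q \leq N$ and $|\beta| \leq 1/(qN^{k-1})$, and define $U$ and $h$ by~\eqref{eq:height}. For every $\theta \in \R$ there are integers $b$ and $g \geq 1$, with $g^k \mid q$ and $g^{k-1} \mid b$, such that
\[
|T(\alpha,\theta)| \lesssim N h^{\eps - 1/k} \Delta^{-1/k^2} + N^{1 - 1/k + \eps},
\qquad
\Delta = \frac{q}{g^k} \Big( 1 + \frac{N |\theta - b/q|}{U} \Big).
\]
\end{proposition}

\begin{proof}
Poisson summation gives
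\begin{equation}
\label{eq:poisson}
T(\alpha,\theta) = N \sum_{b \in \Z} S(u,b;q)\, J\big( N^k \beta, N(\theta - b/q) \big),
\end{equation}
where
\[
S(u,b;q) = \frac1q \sum_{x \bmod q} e\Big( \frac{ux^k + bx}{q} \Big),
\qquad
J(X,Y) = \int_{\R} \eta(x)\, e(Xx^k + Yx) \dd x .
\]
Let $g$ be the largest integer with $g^k \mid q$ and $g^{k-1} \mid b$, and put $X = N^k \beta$. We shall show that
\begin{align}
\label{eq:S}
|S(u,b;q)| &\lesssim q^\eps g^{-1} (q/g^k)^{-1/(k-1)} \leq q^{\eps - 1/k} (q/g^k)^{-1/k^2},
\\
\label{eq:J}
|J(X,Y)| &\lesssim U^{-1} (1 + |Y|/U)^{-1/4}.
\end{align}
Grant these for the moment. We have $|X| \leq N/q$. So if $|\theta - b/q| \geq C/q$, two integrations by parts bound the integral in~\eqref{eq:poisson} by $O((N|\theta - b/q|)^{-2})$. These terms add up to $O(q^{2 - 1/k + \eps}/N) = O(N^{1 - 1/k + \eps})$. Only $O(1)$ terms remain, and the largest of them determines $b$.

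To prove~\eqref{eq:S}, we use the identity $S(u,b;q_1 q_2) = S(uq_2^{k-1},b;q_1)\, S(uq_1^{k-1},b;q_2)$, valid for coprime $q_1,q_2$. It reduces the problem to a prime power $q = \ell^j$, with a constant in place of $q^\eps$.

We claim that the terms with $\ell \nmid x$ contribute $O(\ell^{-j/2})$ to $S(u,b;\ell^j)$. For $j = 1$ this is Weil's bound if $\ell > k$, and is trivial otherwise. For $j \geq 2$, put $i = \lfloor j/2 \rfloor$, $\phi(x) = ux^k + bx$ and $x = x_0 + \ell^i y$. Then
\[
\phi(x) \equiv \phi(x_0) + \ell^i \phi'(x_0) y + \ell^{2i} \tbinom{k}{2} u x_0^{k-2} y^2 \pmod{\ell^j}.
\]
The sum over $y$ modulo $\ell^{j-i}$ vanishes unless $\ell^i \mid \phi'(x_0)$, and this holds for only $O(1)$ units $x_0$ modulo $\ell^i$. For each of these the sum has modulus $\ell^i$ if $j$ is even, and is $\ell^i$ times a quadratic Gauss sum of size $O(\ell^{1/2})$ if $j$ is odd. The claim follows.

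The terms with $\ell \mid x$ contribute at most $1/\ell$. When $j \geq k$, they contribute exactly $\ell^{-1} S(u, b/\ell^{k-1}; \ell^{j-k})$ if $\ell^{k-1} \mid b$, and zero otherwise. Write $g = \ell^f$ and $j' = j - kf$. Iterating $f$ times, we get
\[
|S(u,b;\ell^j)| \lesssim \sum_{i=0}^{f} \ell^{-i - (j - ki)/2} + \ell^{-f-1} 1_{1 \leq j' < k}.
\]
Since $k \geq 3$, the terms of the sum increase geometrically, and the right-hand side is $O(\ell^{-f - j'/(k-1)})$. This proves~\eqref{eq:S}.

For~\eqref{eq:J} we use van der Corput's lemma~\cite[Chapter~VIII]{Stein}. The $k$-th derivative test and the trivial bound give $|J| \lesssim U^{-1}$, so we may assume that $|Y| \geq U$. The part of $[-2,2]$ where $k|X||x|^{k-1} \leq |Y|/2$ contributes $O(1/|Y|)$, by the first derivative test. The remaining part is empty unless $|X| \gtrsim |Y| \geq 1$, in which case $|X| \asymp U^k$. On that part, the second derivative of the phase has modulus
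\[
\gtrsim |X|^{\frac{1}{k-1}} |Y|^{\frac{k-2}{k-1}} \gtrsim U^2 (|Y|/U)^{1/2},
\]
where we used $k \geq 3$ again. The second derivative test now gives~\eqref{eq:J}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
B.~Awerbuch and D.~Peleg, \emph{Sparse partitions}, 31st Annual Symposium on Foundations of Computer Science, IEEE, 1990, 503--513.

\bibitem{B80}
J.~Bourgain, \emph{Walsh subspaces of $L^p$-product spaces}, S\'eminaire d'analyse fonctionnelle 1979--1980, \'Ecole Polytechnique, Palaiseau, 1980.

\bibitem{B89}
J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{B93}
J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{B98}
J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

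\bibitem{BD}
J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BDG}
J.~Bourgain, C.~Demeter and L.~Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{Bu}
D.~L.~Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{HH}
K.~Henriot and K.~Hughes, \emph{Restriction estimates of $\eps$-removal type for $k$-th powers and paraboloids}, arXiv:1610.03984.

\bibitem{HW}
K.~Hughes and T.~D.~Wooley, \emph{Discrete restriction for $(x,x^3)$ and related topics}, arXiv:1911.12262.

\bibitem{IW}
A.~D.~Ionescu and S.~Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.

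\bibitem{KT}
M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{LD}
X.~Lai and Y.~Ding, \emph{A note on the discrete Fourier restriction problem}, arXiv:1710.01481.

\bibitem{LW}
X.~Lai and H.~Wu, \emph{An improved estimate for discrete $L^8$ restriction on the cubic curve}, arXiv:2611.32210.

\bibitem{Stein}
E.~M.~Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Vaughan}
R.~C.~Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, 1997.

\bibitem{Wei}
L.~Wei, \emph{Sharp endpoint Strichartz estimates on the torus from a single subcritical estimate}, arXiv:2612.43362.

\bibitem{W12}
T.~D.~Wooley, \emph{The asymptotic formula in Waring's problem}, Int. Math. Res. Not. (2012), 1485--1504.

\bibitem{W16}
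T.~D.~Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\bibitem{L9}
\emph{Sharp $L^9$ and high-amplitude $L^8$ estimates for two-dimensional cubic Weyl sums with general coefficients}, preprint, arXiv:2612.07774.

\end{thebibliography}

\end{document}
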